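\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\smp}{\mathrm{smp}}
\newcommand{\fin}{\mathrm{fin}}

\title{Cobham theorems for time granularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Logics for time granularity are interpreted over layered structures, in which every point of a temporal domain is refined into $k$ points of the next finer one. Their monadic second-order theories are decidable, and they express timing properties that are out of reach of the theory of a single domain. The factor $k$ is chosen by the specifier, so one would like to know which properties survive when that choice is changed.

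We answer this question for all pairs of factors. Over upward unbounded layered structures, an $\omega$-language that is definable with two multiplicatively independent factors is $\omega$-regular. This extends Cobham's theorem from sets of numbers to sets of infinite words. It is also decidable whether a given formula defines an $\omega$-regular language. Over downward unbounded structures, a timed language that is definable with two independent factors is a regular property of the way in which events interleave with the ticks of a periodic clock. When the factors have the same prime divisors, there is exactly one further resource: events can be tested for membership in cosets of the groups $q\Z[1/k]$.

The proofs have two main ingredients. The first is a transfer theorem that lifts a Cobham theorem for sets of instants to $\omega$-languages, for arbitrary sequences of finite structures. The second is a description of the sets of real numbers that B\"uchi automata recognize in two independent bases. It includes the case of bases with the same prime divisors, where the classical statement is known to fail.
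\end{abstract}

\section{Introduction}

This paper asks how much of the expressive power of a logic for time granularity depends on the granularities that have been chosen. Section~\ref{sec:setting} recalls the logical setting and states the question. Section~\ref{sec:contr} summarizes the answer, and Section~\ref{sec:related} compares it with earlier work on numeration systems and automata.

\subsection{Time granularity and the refinement factor}
\label{sec:setting}

A \emph{layered structure} is a family of temporal domains, or layers, in which each point of a layer is split into $k$ consecutive points of the next finer layer. We call $k\ge2$ the \emph{refinement factor}. A \emph{downward unbounded layered structure} (DULS) has a coarsest layer and can be refined forever. It models dense time. An \emph{upward unbounded layered structure} (UULS) has a finest layer and can be coarsened forever. It models discrete time, observed at larger and larger scales.

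Montanari, Peron, and Policriti proved that the monadic second-order (MSO) theories of these structures are decidable~\cite{MPP99}. Franceschet and Montanari viewed both kinds of structure as infinite sequences of trees. In this way they obtained automata, and an elementarily decidable temporal logic, with the same expressive power as MSO~\cite{FM04}.

They also stress that layers can serve as a device for defining properties of a \emph{single} time line. For example, a UULS can require a proposition to hold at the instants $1,k,k^2,\ldots$, which no B\"uchi automaton can do. This property is visibly tied to $k$. Yet a binary counter, a decimal clock, and a sexagesimal clock all measure the same time. Which properties belong to the time line, and which belong to the clock?

Two factors $k$ and $\ell$ are \emph{dependent} if $k^a=\ell^b$ for some positive integers $a,b$, and \emph{independent} otherwise. Dependent factors are easily seen to define the same properties. For independent factors, and for a single set of natural numbers, the answer is Cobham's theorem~\cite{Cob69}: a set that finite automata recognize in both bases is ultimately periodic. A specification, however, is a set of infinite behaviours. It can relate unboundedly many instants to each other, and it may constrain only what happens in the limit. Cobham's theorem does not speak about such objects.

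\subsection{Our contributions}
\label{sec:contr}

Let $k$ and $\ell$ be independent. We determine exactly what the theories with these two factors have in common.

\begin{enumerate}
\item An $\omega$-language is definable over the finest layer of both UULSs if and only if it is $\omega$-regular (Theorem~\ref{th:up}). Thus every non-regular property gained by adding layers is lost when the factor is replaced by an independent one. Moreover, it is decidable whether a given formula defines an $\omega$-regular language, that is, whether it needs the layers at all (Theorem~\ref{th:dec}).

\item A language of timed words is definable over both DULSs if and only if it is an $\omega$-regular property of a suitable sampling of the words (Theorem~\ref{th:down}). The sampling interleaves the events with the ticks of a clock of period $1/q$. If $k$ and $\ell$ have the same prime divisors, it also records a finite amount of arithmetical information about each time stamp.
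\end{enumerate}

The first result is an instance of a transfer theorem (Theorem~\ref{th:transfer}). Take any two time lines that are built as infinite sequences of finite structures. If the only sets of instants definable in both are the ultimately periodic ones, then the only $\omega$-languages definable in both are the $\omega$-regular ones. No uniformity or effectiveness is required of the two sequences.

The second result rests on a Cobham theorem for sets of real numbers that covers \emph{all} pairs of independent bases (Theorem~\ref{th:reals}). Apart from standard facts about automata and MSO, the proofs use only Cobham's theorem and Furstenberg's theorem on invariant subsets of the circle.

\subsection{Related fields}
\label{sec:related}

\paragraph{Cobham's theorem and its variants.}
Semenov extended Cobham's theorem to relations on numbers~\cite{Sem77}, and Durand extended it to substitutions~\cite{Dur11}. Michaux and Villemaire showed that a relation that is not definable in Presburger arithmetic can be used to define a \emph{set} that is not~\cite{MV96}. B\`es proved an analogue for cardinality relations in weak MSO~\cite{Bes13}. Our Lemma~\ref{lm:finitary} follows the same strategy. Ultimate periodicity of automatic sets was shown decidable by Honkala~\cite{Hon86}, and our decision procedure uses Muchnik's idea of expressing such a property in a decidable theory~\cite{Muc03}. We know of no earlier Cobham theorem for sets of infinite words or of timed words.

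\paragraph{Automata on real numbers.}
The closest work to our downward results is that of Boigelot, Brusten, and Bruy\`ere~\cite{BBB10}. They proved that a set of reals recognized in two bases is definable in $(\R,\Z,+,<)$ in two cases: when the bases are independent and the automata are weak deterministic, and when the bases have different sets of prime divisors. They also showed that the statement fails for general automata and independent bases with the same prime divisors. To our knowledge, the sets recognizable in that case have not been described before. Their idea of passing from invariance under scaling to invariance under translation underlies the first two steps of our Lemma~\ref{lm:local}. Related theorems for compact sets are in~\cite{AB11,CLR15}.

\paragraph{Systolic automata and automata with advice.}
The $\omega$-languages definable over UULSs are those of systolic tree automata~\cite{MP00,MPP99}, so Theorem~\ref{th:up} also determines the intersection of the systolic classes of two independent arities. Extracting a canonical advice sequence from Myhill--Nerode classes, as in Lemma~\ref{lm:finitary}, is a known technique~\cite{KRSZ12,FP17}. Fijalkow and Paperman used it to decide regularity for MSO on finite words with morphic unary predicates~\cite{FP17}. Proving $\omega$-regularity by replacing infinitely many factors of a word goes back to B\"uchi and Arnold~\cite{Arn85}; see also~\cite{BKSZ20}. The difficulty in our setting is that the effect of a replacement depends on where it takes place.

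\bigskip\noindent
Section~\ref{sec:transfer} proves the transfer theorem. Section~\ref{sec:cobham} treats DULSs and UULSs. Section~\ref{sec:example} applies the results to a few concrete requirements, and Section~\ref{sec:concl} lists some questions that remain open.

\section{Temporalized timelines and the transfer theorem}
\label{sec:transfer}

We write S1S for MSO over $(\N,<)$. The $\omega$-languages definable in S1S are the $\omega$-regular ones, and the subsets of $\N$ definable in it are the ultimately periodic ones~\cite{Tho90}. For a word $\alpha$, we denote by $\alpha[m,n)$ its factor at positions $m,\ldots,n-1$.

The \emph{$r$-type} of a structure is the set of MSO sentences of quantifier depth at most $r$ that hold in it. The \emph{ordered sum} of a finite or infinite sequence of structures is their disjoint union, together with the relation ``lies in an earlier summand''. We use the following facts of the composition method~\cite{She75,Tho97}.

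\begin{itemize}
\item[(T1)] Over a finite relational signature there are finitely many $r$-types, and each is described by a sentence.
\item[(T2)] The $r$-type of an ordered sum is determined by the sequence of the $r$-types of the summands, and consecutive summands may be grouped together. Products and infinite powers of types are computable. The infinite sequences of types that yield a given type form an $\omega$-regular language.
\item[(T3)] In a labelled tree, replacing a subtree by another one with the same $r$-type does not change the $r$-type of the whole tree.
\end{itemize}

The next notion abstracts the view of a UULS as a sequence of finite trees.

\begin{definition}[Temporalized timelines]
A \emph{timeline} $\B$ is the ordered sum of an infinite sequence of finite structures, called \emph{blocks}, over a common finite relational signature. Each block has a nonempty set of \emph{instants}, which is marked by a predicate and linearly ordered by a relation of the signature. Listing the instants block by block identifies them with $\N$.

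A \emph{boundary} is the first instant of a block. For boundaries $m<n$, the \emph{segment} $[m,n)$ is the ordered sum of the blocks whose instants lie in $[m,n)$. An $\omega$-language $L$ is \emph{definable} in $\B$ if there is an MSO sentence that holds in $\B$, with its instants labelled by a word $\alpha$, exactly when $\alpha\in L$. Subsets of $\N$ and relations on $\N$ are defined by formulas with free variables, as usual.
\end{definition}

The structure $(\N,<)$ is a timeline whose blocks are singletons, and whatever is definable in S1S is definable in every timeline.

We begin with languages that carry only a finite amount of information per word. Suppose that the alphabet contains a \emph{blank} symbol $\Box$. An $\omega$-word is \emph{finitary} if it has finitely many non-blank positions. If $w$ has at least one, $\min w$ and $\max w$ denote the first and the last of them.

\begin{lemma}[Finitary languages]
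\label{lm:finitary}
Let $R$ be a set of finitary words over an alphabet $\Sigma$. If every subset of $\N$ that is MSO-definable in $(\N,<)$ with a predicate for $R$ is ultimately periodic, then $R$ is $\omega$-regular.
\end{lemma}

\begin{proof}
For $u,v\in\Sigma^n$, let $u\sim_n v$ mean that $uz\in R\Leftrightarrow vz\in R$ for all finitary $z$. Let $f(n)$ be the least $m\ge n$ such that any two inequivalent words of length $n$ are separated by a continuation that is blank from position $m$ on. This number exists because $\Sigma^n$ is finite, and the function $f$ is definable.

Put $g(n)=1+\max\{f(i)\mid i\le n\}$. The infinite set $O=\{0,g(0),g(g(0)),\ldots\}$ is definable, as the least set that contains $0$ and is closed under $g$. It is therefore ultimately periodic, so its consecutive elements differ by at most some constant $d$. Given $n$, let $o\le n<o'$ be consecutive elements of $O$. Then
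\[
f(n)<g(o')\le o+2d\le n+2d .
\]
Hence every $\sim_n$ has at most $2^{|\Sigma|^{2d}}$ classes.

Number the classes of $\sim_n$ in the lexicographic order of their least members. Note that $u\sim_n v$ implies $ua\sim_{n+1}va$. We can thus form the \emph{table} at $n$. For each class number and each letter $a$, it gives the number of the class obtained by appending $a$. It also lists the classes whose members $u$ satisfy $u\Box^\omega\in R$. There are finitely many possible tables, and the set of positions that have a given table is definable. So the sequence of tables is ultimately periodic. A finite automaton can then compute the class of every prefix, and $R$ is $\omega$-regular.
\end{proof}

This lemma is of no direct use for a language that ignores finite changes of a word. For such languages we need to extract finitary information from the behaviour at infinity. If $w_0,w_1,\ldots$ are finitary words with $\max w_i<\min w_{i+1}$, their \emph{superposition} is the word that carries the non-blank letters of all of them and is blank elsewhere. Given $H\subseteq\N$, we call the sequence \emph{$H$-sparse} if each interval $(\max w_i,\min w_{i+1}]$ contains at least two elements of $H$.

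\begin{lemma}[Sparse superpositions]
\label{lm:sparse}
Let $\Phi$ be an $\omega$-language definable in a timeline $\B$. There exist
\begin{itemize}
\item a definable infinite set of boundaries $H=\{h_0<h_1<\cdots\}$,
\item a definable colouring, with finitely many colours, of the non-blank finitary words $w$ such that $\min w\ge h_1$, and
\item a set of colours, called \emph{positive},
\end{itemize}
with the following property. The superposition of an infinite $H$-sparse sequence of words of one colour belongs to $\Phi$ if and only if that colour is positive.
\end{lemma}

\begin{proof}
Let $r$ be the quantifier depth of a sentence defining $\Phi$. By Ramsey's theorem there is an infinite set of boundaries such that the blank segments between any two of them have the same $r$-type $e$. This type is idempotent. Let $h_0$ be the least element of that set. Define $h_{j+1}$ as the least boundary such that the blank segment $[h_j,h_{j+1})$ has type $e$ and the blank timeline from $h_{j+1}$ on can be cut into segments of type $e$. The map $h_j\mapsto h_{j+1}$ is definable, hence so is $H$. All blank segments with endpoints in $H$ have type $e$.

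The colour of $w$ is the $r$-type of the smallest segment with endpoints in $H$ that contains all non-blank positions of $w$, labelled by $w$. Consider the superposition of an $H$-sparse sequence of colour $\chi$. The labelled timeline consists of the blank part before $h_0$, followed by segments of types $e,\chi,e,\chi,\ldots$ By (T2), its $r$-type depends only on $\chi$. Declare $\chi$ positive if that type contains the sentence defining $\Phi$.
\end{proof}

We call a word positive if its colour is. We can now prove the main result of this section.

\begin{theorem}[Transfer from sets of instants to $\omega$-languages]
\label{th:transfer}
Let $\B$ and $\B'$ be timelines. If every subset of $\N$ definable in both is ultimately periodic, then every $\omega$-language definable in both is $\omega$-regular.
\end{theorem}

\begin{proof}
Call a language \emph{common} if it is definable in both timelines. Whatever is MSO-definable in $(\N,<)$ from common languages is common. By Lemma~\ref{lm:finitary},
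\begin{equation}
\label{eq:common}
\text{every common set of finitary words is $\omega$-regular.}
\end{equation}
Let $L\subseteq\Sigma^\omega$ be common, where $\Box\notin\Sigma$.

\medskip\noindent
\textbf{Step 1: a regular test for replacements.}
A \emph{replacement} is an $\omega$-word over $(\Sigma\times\Sigma)\cup\{\Box\}$. It is meant to change $a$ into $b$ at each position that carries $(a,b)$, and to leave the blank positions alone. It is \emph{harmful} if the blank positions can be filled with letters of $\Sigma$ in such a way that exactly one of the two words, before and after the change, is in $L$. Otherwise it is \emph{harmless}. The set $\Phi$ of harmful replacements is common, and so is the set $\Phi_\fin$ of its finitary members.

Apply Lemma~\ref{lm:sparse} to $\Phi$ in each timeline, and let $H$ and $H'$ be the resulting sets of boundaries. We claim that, for some $N$, a finitary replacement $w$ with $\min w\ge N$ is positive in $\B$ if and only if it is positive in $\B'$. Otherwise there are replacements with arbitrarily large $\min w$ on which the two notions disagree. Among them we can choose a sequence that is both $H$-sparse and $H'$-sparse, and that has a constant colour in each timeline. Its superposition would be both in $\Phi$ and outside $\Phi$.

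Fix such an $N$, large enough for both colourings to be defined. Let $G_N$ be the set of replacements $w$ with $\min w\ge N$ that are positive in $\B$. It is common. By~\eqref{eq:common}, $\Phi_\fin$ and $G_N$ are $\omega$-regular. From now on we use only the colouring of $\B$.

Call a non-blank finitary replacement $w$ \emph{safe} if $\min w\ge N$ and $w\notin\Phi_\fin\cup G_N$. Then
\begin{equation}\label{eq:safe}
\text{the superposition of an $H$-sparse sequence of safe replacements is harmless.}
\end{equation}
To see this, group the replacements by colour. An infinite group is harmless by Lemma~\ref{lm:sparse}, because its colour is not positive. The members of the finite groups are harmless one by one. So the whole change can be carried out in finitely many harmless steps.

\medskip\noindent
\textbf{Step 2: a finite semigroup.}
For nonempty words $u,v$ of equal length, let $\langle m,u,v\rangle$ be the replacement of $u$ by $v$ starting at position $m$. Let $r$ be the quantifier depth of a sentence defining $L$ in $\B$, and let $s$ bound the number of $r$-types of $\Sigma$-labelled segments.

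For all sufficiently large boundaries $m<n$ of $\B$, if $u$ and $v$ give the same $r$-type to the segment $[m,n)$, then $\langle m,u,v\rangle$ is safe. Indeed, it is harmless by (T2). If such replacements belonged to $G_N$ for arbitrarily large $m$, we could choose an $H$-sparse sequence of them with one positive colour. Its superposition would be harmful by Lemma~\ref{lm:sparse} and harmless by (T2).

Call an arbitrary interval $[m,n)$ \emph{good} if there are words $z_1,\ldots,z_s\in\Sigma^{n-m}$ such that, for every $u\in\Sigma^{n-m}$, some $\langle m,u,z_j\rangle$ is safe. We have just seen that all intervals between sufficiently large boundaries are good. For a good interval, take the lexicographically least such tuple, and define the \emph{index} of $u$ as the least $j$ for which $\langle m,u,z_j\rangle$ is safe.

Safety is definable in S1S, so goodness and the index are too. A finite automaton therefore computes the index from the word $\Box^m u$. Let $\mu$ be the morphism from $\Sigma^+$ onto the transition semigroup of this automaton. Two words with the same length and the same $\mu$-image have the same index on every good interval of that length.

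Suppose that an $H$-sparse sequence of replacements $\langle m_i,u_i,v_i\rangle$ takes place on good intervals, and that $\mu(u_i)=\mu(v_i)$ for all $i$. Its superposition is then harmless. For by~\eqref{eq:safe} we may replace all the $u_i$, and likewise all the $v_i$, by the words $z_j$ given by their indices, and the two results coincide.

\medskip\noindent
\textbf{Step 3: reduction to ultimately periodic words.}
For each idempotent $e$ in the image of $\mu$, fix a nonempty word $v_e$ with $\mu(v_e)=e$, and put
\[
W_e=\{u\in\Sigma^*\mid u\,v_e^\omega\in L\}.
\]
The set $W_e\Box^\omega$ is common. By~\eqref{eq:common}, $W_e$ is regular.

Say that an infinite set $J\subseteq\N$ is \emph{$e$-homogeneous} for a word $\alpha$ if its elements are congruent modulo $|v_e|$ and, for all $m<n$ in $J$, the interval $[m,n)$ is good and $\mu(\alpha[m,n))=e$. Every $\alpha$ has such a set for some $e$: apply Ramsey's theorem to the large boundaries, and then keep one residue class.

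Let $J$ be $e$-homogeneous for $\alpha$ and let $m\in J$. Choose $m=m_0<m_1<\cdots$ in $J$ so that each $[m_i,m_{i+1})$ contains two elements of $H$. Each factor $\alpha[m_i,m_{i+1})$ has the same length and the same $\mu$-image as a power of $v_e$. Replace the factors by these powers, first for all even $i$ and then for all odd $i$. Both changes are harmless by Step~2. Hence
\[
\alpha\in L\iff \alpha[0,m)\,v_e^\omega\in L\iff\alpha[0,m)\in W_e .
\]
It follows that $\alpha\in L$ if and only if, for some $e$, there is an $e$-homogeneous set $J$ for $\alpha$ with $\alpha[0,\min J)\in W_e$. This condition is expressible in S1S.
\end{proof}

\section{Cobham theorems for time granularity}
\label{sec:cobham}

We use the structures of~\cite{FM04} and identify their points with intervals. In the DULS with factor $k$, the $j$-th point of layer $i$ is the real interval $[jk^{-i},(j+1)k^{-i})$. We call it a \emph{$k$-cell} of \emph{depth} $i$. In the UULS with factor $k$, the $j$-th point of layer $i$ is the set $[jk^i,(j+1)k^i)$ of natural numbers. In both cases, $k$ projection functions map a point to its $k$ parts in the next finer layer, and the signature contains the depth-first ordering of~\cite{FM04}.

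The structure with factor $k^a$ consists of every $a$-th layer of the structure with factor $k$. Conversely, each of its points can stand for the boundedly many points that have been omitted just below it. Formulas can thus be translated in both directions, and dependent factors define the same properties of the time line. In the rest of this section, $k$ and $\ell$ are independent.

By Theorems~3.4 and~3.7 of~\cite{FM04}, MSO has the same expressive power over these structures as the temporalized logic $\mathrm{EQLTL}(\mathrm{EQCTL}^*_k)$. All the results below therefore apply to that logic as well.

\subsection{Downward unbounded layered structures}

A real number $x\ge0$ is represented in a DULS by the path of the cells that contain it. MSO can quantify over such paths and compare the numbers they represent.

\begin{definition}[Timed languages]
A \emph{timed word} over $\Sigma$ is a partial map from $[0,\infty)$ to $\Sigma$ whose domain has finitely many points in each bounded interval. These points are its \emph{events}. A timed word is represented in the DULS by giving, for each $a\in\Sigma$, the set of cells that contain an event labelled $a$. A set of timed words is \emph{$k$-definable} if the set of its representations is MSO-definable over the DULS with factor $k$.
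\end{definition}

The representation determines the word, and MSO can quantify over timed words and refer to their events. When we use types of labelled trees, we take the quantifier depth large enough for the type to record the label of the root. By (T3), we may then replace the content of a cell by another content of the same type.

\paragraph{Sets of real numbers.}
A set $X\subseteq[0,1)$ is \emph{$k$-recognizable} if the base-$k$ expansions of its elements, not ending in $(k-1)^\omega$, form an $\omega$-regular language. Equivalently, the corresponding set of paths is MSO-definable in the $k$-ary tree. For a cell $c$, let $\sigma_c$ be the increasing affine bijection from $[0,1)$ onto $c$, and put $X^c=\sigma_c^{-1}(X)$. A $k$-recognizable set $X$ has the following properties.

\begin{itemize}
\item[(R1)] As $c$ ranges over the $k$-cells in $[0,1)$, there are finitely many sets $X^c$.
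\item[(R2)] If $X$ is nonempty, it contains a rational number. If it contains only rational numbers, then $X\subseteq q^{-1}\Z[1/k]$ for some $q\ge1$.
\item[(R3)] There is a nonempty word of digits $z$ such that every $k$-cell in $[0,1)$ contains a $k$-cell $c$ with the following property: $X$ contains all or none of the points of $c$ whose expansion has infinitely many occurrences of $z$.
\end{itemize}

Property (R1) holds because an $\omega$-regular language has finitely many residuals. Property (R2) holds because a nonempty $\omega$-regular language contains an ultimately periodic word, and a countable one is a finite union of sets $Uv^\omega$. For (R3), take a deterministic Muller automaton for $X$. Choose $z$ so that, from every state, reading $z$ leads into a terminal strongly connected component and visits all of its states. Such a word is built by serving the states one after another. If $z$ occurs infinitely often, acceptance depends only on the component that is reached, and we choose $c$ so that its digits already lead into one.

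We say that $k$ and $\ell$ have the \emph{same primes} if they have the same set of prime divisors. In that case $\Z[1/k]=\Z[1/\ell]$, and we denote this ring by $A$.

\begin{definition}[Classes and uniform sets]
Let $q\ge1$. If $k$ and $\ell$ have the same primes, the \emph{$q$-classes} are the cosets of $qA$ in $q^{-1}A$, together with the set $\R\setminus q^{-1}A$. Otherwise the only $q$-class is $\R$.

A set $X$ is \emph{$q$-uniform} on an open interval $I$ if it agrees on $I$ with a union of $q$-classes. It is \emph{uniform} on $I$ if it is $q$-uniform for some $q$. A point is \emph{singular} for $X$ if $X$ is not uniform on any open interval around it.
\end{definition}

The $q$-classes form a finite partition of $\R$ into dense sets. This partition gets finer when $q$ is replaced by a multiple. If $c$ is a $k$-cell or an $\ell$-cell, the affine map $\sigma_c$ permutes the $q$-classes. The $q$-classes, restricted to $[0,1)$, and the intervals with rational endpoints are recognizable in both bases. This is because the set of numbers with a terminating expansion is recognizable, and recognizable sets are closed under first-order definitions with addition and order~\cite{BRW98}. Since the classes are dense, we also have:

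\begin{itemize}
\item[(U)] If $X$ is uniform on $I$ and $q$-uniform on a nonempty open subinterval of $I$, then it is $q$-uniform on $I$. If $X$ is $q$-uniform around each point of $I$, then it is $q$-uniform on $I$.
\end{itemize}

We need Furstenberg's theorem~\cite{Fur67}: \emph{if $a$ and $b$ are independent integers, then a closed subset of $\R/\Z$ that is mapped into itself by multiplication by $a$ and by $b$ is either finite or equal to $\R/\Z$.}

\begin{lemma}[Local form at rational points]
\label{lm:local}
Let $X\subseteq[0,1)$ be $k$-recognizable and $\ell$-recognizable. For every rational $x_0\in[0,1)$, the set $X$ is uniform on some interval $(x_0,x_0+\varepsilon)$. For every rational $x_0\in(0,1]$, it is uniform on some interval $(x_0-\varepsilon,x_0)$.
\end{lemma}

\begin{proof}
We treat the right side of $x_0$. The left side is handled in the same way, using the cells that contain the points just below $x_0$.

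\medskip\noindent
\textbf{Step 1: invariance under scaling.}
Let $c_n$ be the $k$-cell of depth $n$ that contains $x_0$. The relative position $\sigma_{c_n}^{-1}(x_0)$ takes finitely many values, because $x_0$ is rational. By (R1), there are $n$ and $p\ge1$ such that $x_0$ has the same relative position in $c_n$ and in $c_{n+p}$, and $X^{c_n}=X^{c_{n+p}}$. The affine map from $c_n$ onto $c_{n+p}$ then fixes $x_0$. So, for all small $t>0$,
\[
x_0+t\in X\iff x_0+k^{-p}t\in X .
\]
The same argument applies to $\ell$, and by passing to a multiple we may use one $p$ for both bases. Note that $k^{pn}x_0\bmod 1$ has a constant value $x_1$ for large $n$.

Let $\Gamma$ be the multiplicative group generated by $k^p$ and $\ell^p$. By independence, it is dense in $(0,\infty)$. Let $Y$ be the set of $t>0$ such that $x_0+k^{-pn}t\in X$ for all large $n$. Then $\gamma Y=Y$ for all $\gamma\in\Gamma$, and $Y$ agrees with $X-x_0$ on some interval $(0,\varepsilon)$.

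\medskip\noindent
\textbf{Step 2: invariance under translation.}
Call $\eta>0$ a \emph{period on} an interval $K\subseteq(0,\infty)$ if $t\in Y\Leftrightarrow t+\eta\in Y$ whenever $t,t+\eta\in K$. Call $K$ \emph{fine} if there are arbitrarily small periods on it.

By (R1), two distinct $k$-cells $c,c'$ of the same depth inside $(x_0,x_0+\varepsilon)$ satisfy $X^c=X^{c'}$. This gives an open interval $I\subseteq(0,\varepsilon)$ and a rational $d>0$ such that $t\in Y\Leftrightarrow t+d\in Y$ for $t\in I$. Scaling by $\gamma\in\Gamma$, we get $t\in Y\Leftrightarrow t+\gamma d\in Y$ for $t\in\gamma I$.

Let $J$ be an open interval whose closure lies in $I$. Take $\gamma\in\Gamma$ with $\gamma<1$ so close to $1$ that $J\subseteq\gamma I$, and put $\delta=(1-\gamma)d$. If $t,t+\delta\in J$, then
\[
t\in Y\iff t+d\in Y\iff (t+\delta)+\gamma d\in Y\iff t+\delta\in Y .
\]
Thus there are arbitrarily small rational periods on $J$. The intervals $\gamma J$, for $\gamma\in\Gamma$, are therefore fine, and they cover $(0,\infty)$.

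Suppose that $K$ is fine and that $\eta$ is a period on a subinterval of $K$ longer than $\eta$. Then $\eta$ is a period on $K$, because a multiple of a very small period on $K$ moves any pair $t,t+\eta$ of $K$ into that subinterval. It follows that the union of two overlapping fine open intervals is fine: a period on the first that is shorter than the overlap is also a period on the second, hence on the union. By compactness, every compact interval in $(0,\infty)$ is fine. So a rational period $\delta<|J|$ on $J$ is a period on all of $(0,\infty)$.

Extend $Y$ to a $\delta$-periodic subset of $\R$. Every $\gamma\delta$ with $\gamma\in\Gamma$ is also a period, and the extension is still invariant under $\Gamma$. The additive group generated by $\Gamma$ is $\Z[1/k\ell]$. Putting $\tilde X=x_0+Y$, we obtain a set with three properties:
\begin{itemize}
\item it agrees with $X$ on $(x_0,x_0+\varepsilon)$;
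\item it is invariant under the maps $x_0+t\mapsto x_0+\gamma t$, for $\gamma\in\Gamma$;
\item it is invariant under translation by $q_0\Z[1/k\ell]$, for some integer $q_0\ge1$.
\end{itemize}

\medskip\noindent
\textbf{Step 3: $\tilde X$ or its complement consists of rational numbers.}
Take a word $z$ and a cell $c\subseteq(x_0,x_0+\varepsilon)$ as in (R3). Every real number can be moved into $c$ by adding an element of $q_0\Z[1/k]$, and this changes only finitely many digits of its fractional part. Hence $\tilde X$ contains all or none of the reals whose expansion has infinitely many occurrences of $z$. Complementing $X$ and $\tilde X$ if necessary, we assume that it contains none. Let $V\subseteq\R/\Z$ be the interior of the cell with digits $z$. For each $x\in\tilde X$, we have $k^nx\bmod1\notin V$ for all large $n$.

Let $x_0+t\in\tilde X$, and let $\Omega\subseteq\R/\Z$ be the set of limit points of the sequence $(k^{pn}t)_{n\ge0}$. For each $j\ge0$ we have $x_0+\ell^{pj}t\in\tilde X$, so $x_1+\ell^{pj}\Omega$ is disjoint from $V$. The closure of $\bigcup_j\ell^{pj}\Omega$ is therefore a proper closed subset of $\R/\Z$. It is mapped into itself by multiplication by $k^p$ and by $\ell^p$. By Furstenberg's theorem it is finite.

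Thus $\Omega$ is finite. Since $k^p\Omega\subseteq\Omega$, its elements are rational. If $M$ is a common denominator, then $Mk^{pn}t$ tends to $0$ in $\R/\Z$. Multiplication by $k^p$ moves small nonzero elements away from $0$, so this sequence is eventually $0$. Hence $t$ is rational.

\medskip\noindent
\textbf{Step 4: conclusion.}
By (R2), $X\cap c\subseteq q_1^{-1}\Z[1/k]$ for some $q_1$. Translation invariance gives $\tilde X\subseteq q_1^{-1}\Z[1/k]$. Using an $\ell$-cell instead, we get $\tilde X\subseteq q_2^{-1}\Z[1/\ell]$ for some $q_2$. If $\tilde X$ is empty, we are done. Otherwise it contains a coset of $q_0\Z[1/k\ell]$, and the two inclusions force $k$ and $\ell$ to have the same primes. Then $\tilde X$ is a union of cosets of $q_0A$ inside $q_1^{-1}A$, hence a union of $q_0q_1$-classes.
\end{proof}

\begin{theorem}[Sets of reals recognizable in two independent bases]
\label{th:reals}
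A set $X\subseteq[0,1)$ is both $k$-recognizable and $\ell$-recognizable if and only if there is $q\ge1$ such that $X$ is $q$-uniform on each interval $(i/q,(i+1)/q)$, for $0\le i<q$.
\end{theorem}

\begin{proof}
Sets of the stated form are Boolean combinations of classes and rational intervals, so they are recognizable in both bases.

Conversely, let $X$ be recognizable in both bases. By (R1), there is $q$ such that every set $X^c$ that is uniform on $(0,1)$ is $q$-uniform on it. Every open interval contains a cell. So, by (U), $X$ is $q$-uniform on every open interval on which it is uniform. As there are finitely many unions of $q$-classes, the set $S$ of singular points of $X$ in $(0,1)$ is MSO-definable, hence $k$-recognizable. So is the set of its accumulation points in $[0,1)$.

By Lemma~\ref{lm:local}, no rational number in $[0,1]$ is an accumulation point of $S$. By (R2), $S$ has no accumulation point at all, and so it is finite. Applying (R2) repeatedly, we see that its elements are rational. By (U), $X$ is $q$-uniform on each component of $(0,1)\setminus S$. It remains to replace $q$ by a multiple that is a common denominator of $S$.
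\end{proof}

For bases with different primes, this is the theorem of~\cite{BBB10}. For bases with the same primes, it says that the only additional sets come from cosets of the groups $qA$.

\paragraph{From real numbers to timed words.}
Let $\PP$ be a set of timed words whose events lie in $[0,1)$. For such a word $u$ and a letter $a$, the \emph{section} $S(u,a)$ is the set of those $x\in[0,1)$ that are not events of $u$ and such that adding to $u$ the event $x$, labelled $a$, gives a word in $\PP$. Theorem~\ref{th:reals} describes each section away from the events of $u$. The next lemma shows that the singular points do not depend on $u$.

\begin{lemma}[Uniformity of sections]
\label{lm:sections}
If $\PP$ is $k$-definable and $\ell$-definable, then there is $q\ge1$ with the following property. Every section $S(u,a)$ is $q$-uniform on every open subinterval of $(0,1)$ that contains no event of $u$ and no multiple of $1/q$.
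\end{lemma}

\begin{proof}
Let $b$ be either of the two bases, and let $c$ be a $b$-cell with no event of $u$. By (T3), whether $\sigma_c(t)\in S(u,a)$ depends only on the type of the tree that represents a single event at $t$. Hence $S(u,a)^c$ is $b$-recognizable, and only finitely many sets arise in this way as $u$, $a$, and $c$ vary.

Now suppose that the closure of $c$ contains no event of $u$. Then $c$ is covered by finitely many cells of the other base that contain no event of $u$. So $S(u,a)\cap c$ is recognizable in both bases. By Theorem~\ref{th:reals}, it is uniform between finitely many rational points, and so is $S(u,a)^c$. Choose one $q$ such that all these finitely many sets $S(u,a)^c$, for both bases, are $q$-uniform on each interval $(i/q,(i+1)/q)$.

By (U), a section is $q$-uniform around every point of $(0,1)$ that is neither an event of $u$ nor singular. The relation ``$x$ is not an event of $u$ and is singular for $S(u,a)$'' is therefore MSO-definable with either factor. When it holds, we say that $(u,a)$ is a \emph{witness} for $x$. Call $x\in(0,1)$ \emph{critical} if it has a witness. The set of critical points is recognizable in both bases. We prove two facts about it, each valid for $b=k$ and for $b=\ell$.

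\begin{itemize}
\item[(a)] If $x$ has a witness whose events are all at distance greater than $b^{-n}$ from $x$, then $qb^nx\in\Z$.
\item[(b)] There is a constant $\kappa>0$ such that, if $x$ is critical and $qb^nx\in\Z$, then $x$ has a witness whose events are all at distance at least $\kappa b^{-n}$ from $x$.
\end{itemize}

For (a), let $c$ be the $b$-cell of depth $n$ that contains $x$. Its closure contains no event. So $x$ is the left endpoint of $c$, or $\sigma_c^{-1}(x)$ is singular for $S(u,a)^c$. In both cases $\sigma_c^{-1}(x)$ is a multiple of $1/q$.

For (b), take any witness $(u,a)$, and consider types of the quantifier depth needed to define the witness relation. Let $c$ be the $b$-cell of depth $n$ that contains $x$. The relative position of $x$ in $c$ is some $i/q$. For each $i$, and for each type of a tree labelled by the path of $i/q$ and by a timed word with no event at $i/q$, fix once and for all one timed word that realizes it. Replace the part of $u$ in $c$ by the corresponding fixed word. If $i=0$, treat the cell of depth $n$ immediately to the left of $c$ in the same way, using one fixed word for each type. By (T3), the result is again a witness. The finitely many fixed words have their events at a positive relative distance from $x$, and all points outside these cells are at distance at least $b^{-n}/q$ from $x$. This proves (b).

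We now show that there are finitely many critical points. By (a), they are rational. If there were infinitely many, Theorem~\ref{th:reals} would give an open interval $I$ on which they form a nonempty union of $q'$-classes, for some $q'$. These classes contain only rational numbers. So $k$ and $\ell$ have the same primes and, for some $x_0\in I$, all points of $I\cap(x_0+q'A)$ are critical.

Let $\pi$ be a prime that has exponent $i\ge1$ in $k$ and exponent $j\ge1$ in $\ell$. By independence $k^j\ne\ell^i$, and by symmetry we may assume that $k^j<\ell^i$. By (a), both $qk^mx_0$ and $q\ell^mx_0$ are integers for all large $m$. For large $m$, the point
\[
y_m=x_0+q'\pi^{-im}
\]
is critical, and $qk^my_m\in\Z$. Let $n$ be least such that $\ell^{-n}<\kappa k^{-m}$, so that $n=m\log k/\log\ell+O(1)$. Fact (b) for $k$ and fact (a) for $\ell$ give $q\ell^ny_m\in\Z$. Hence $qq'\ell^n\pi^{-im}\in\Z$, and so $jn\ge im-O(1)$. Letting $m$ grow, we get $j\log k\ge i\log\ell$. This contradicts $k^j<\ell^i$.

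Finally, replace $q$ by a multiple that is a common denominator of the critical points, and apply (U).
\end{proof}

\begin{definition}[Sampling]
Let $q\ge1$, and call the numbers $0,1/q,2/q,\ldots$ \emph{ticks}. The \emph{$q$-sampling} $\smp_q(w)$ of a timed word $w$ is the $\omega$-word that lists, in temporal order, all instants that are ticks or events of $w$. For each of them it records whether it is a tick, its label if it is an event, and its $q$-class. A timed language is \emph{$q$-regular} if it has the form $\{w\mid\smp_q(w)\in K\}$ for an $\omega$-regular language $K$.
\end{definition}

When $k$ and $\ell$ have different primes, the class carries no information. The sampling is then just the interleaving of the events with the ticks.

\begin{theorem}[Cobham theorem for DULSs]
\label{th:down}
A timed language is both $k$-definable and $\ell$-definable if and only if it is $q$-regular for some $q\ge1$.
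\end{theorem}

\begin{proof}
Ticks and $q$-classes are definable in both DULSs. Here we use that the class of $n+t$, for an integer $n$, is determined by $n\bmod q$ and the class of $t$. A set of positions of $\smp_q(w)$ is itself the domain of a timed word, so MSO can quantify over such sets. Hence every $q$-regular language is definable with both factors. For the converse, let $L$ be definable with both factors, by formulas of quantifier depth at most $r$.

\medskip\noindent
\textbf{Step 1: reduction to the unit interval.}
Cut a timed word into the pieces $u_0,u_1,\ldots$ that lie in the intervals $[n,n+1)$, each shifted back to $[0,1)$. The \emph{$k$-type} of a piece is the $r$-type of the labelled $k$-ary tree that represents it, and its \emph{$\ell$-type} is defined likewise. Let $\sim$ be the least equivalence that identifies pieces with the same $k$-type and pieces with the same $\ell$-type. It has finitely many equivalence classes. Each is a union of $k$-types and also a union of $\ell$-types, so each is definable with both factors.

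Any two equivalent pieces are joined by a chain of bounded length whose steps alternately preserve the $k$-type and the $\ell$-type. Applying (T2) a bounded number of times, we see that membership in $L$ depends only on the sequence of the $\sim$-classes of the pieces. By (T2) again, it is an $\omega$-regular condition on that sequence.

Choose $q$ as in Lemma~\ref{lm:sections}, simultaneously for all $\sim$-classes. The $q$-sampling of a piece is a finite word with exactly $q$ ticks. An S1S formula can recover the samplings of the pieces from $\smp_q(w)$ by counting ticks modulo $q^2$. It thus suffices to show, for each $\sim$-class $\PP$, that membership in $\PP$ depends only on the sampling, and that the set $K_\PP$ of samplings of its members is regular.

\medskip\noindent
\textbf{Step 2: membership depends only on the sampling.}
Consider an event that is not a tick, and move it to another point of the same $q$-class without meeting or crossing any tick or event. By Lemma~\ref{lm:sections}, this preserves membership in $\PP$. Two pieces $u,v$ with the same sampling are connected by such moves, because the classes are dense. Between two consecutive ticks, first move the events of $u$, from left to right, to points that precede all the events of $u$ and $v$ there. Then move them, from right to left, to their positions in $v$.

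\medskip\noindent
\textbf{Step 3: regularity.}
Every open subinterval of $(0,1)$ contains a $k$-cell $c$ such that $\sigma_c$ maps each $q$-class into itself. This is trivial if there is only one class. Otherwise take $c=[mk^{-n},(m+1)k^{-n})$, where $q$ divides $m$ and $n$ is a large number with $k^n-1\in q^2A$.

For each nonempty tick-free word $y$ over the sampling alphabet, fix a piece $\hat y$ whose events have the labels and classes listed in $y$. Suppose that $\hat y$ and $\hat z$ have the same $k$-type and that $sys'\in K_\PP$. The word $s$ is nonempty, since samplings begin with a tick. Take a piece with sampling $ss'$, and choose a cell $c$ as above strictly between the instants of $s$ and those of $s'$. Inserting $\sigma_c(\hat y)$ gives a piece with sampling $sys'$, which is in $\PP$ by Step~2. By (T3), inserting $\sigma_c(\hat z)$ also gives a piece in $\PP$. So $szs'\in K_\PP$.

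Tick-free words therefore fall into finitely many classes of the syntactic congruence of $K_\PP$. Every word of $K_\PP$ has exactly $q$ ticks, so this congruence has finite index, and $K_\PP$ is regular.
\end{proof}

\subsection{Upward unbounded layered structures}

The finest layer of a UULS is $\N$. We say that an $\omega$-language is \emph{$k$-definable} if an MSO formula over the UULS with factor $k$ holds exactly when the finest layer is labelled by a word of the language.

As in~\cite{FM04}, cut the UULS along its leftmost path. Block $0$ consists of the instant $0$. For $i\ge1$, block $i$ consists of the point $[0,k^i)$ and of all points contained in $[k^{i-1},k^i)$. It is a finite tree whose leaves are its instants. The UULS and the ordered sum of these blocks are definable in each other, so we can treat the UULS as a timeline.

Every relation on $\N$ definable in this timeline is, effectively, recognized by a finite automaton that reads base-$k$ expansions synchronously. Indeed, the expansions spell out the paths to the marked leaves, and all subtrees off these paths are unmarked. The type of the unmarked tree of height $i+1$ is a function of the type of that of height $i$. An automaton can therefore compute the relevant types level by level, guessing where the paths merge.

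Cobham's theorem~\cite{Cob69} states that \emph{a subset of $\N$ recognized by finite automata in two independent bases is ultimately periodic.} This is exactly the hypothesis of Theorem~\ref{th:transfer} for the two UULSs. Since S1S is contained in both theories, we obtain the following result.

\begin{theorem}[Cobham theorem for UULSs]
\label{th:up}
An $\omega$-language is both $k$-definable and $\ell$-definable if and only if it is $\omega$-regular.
\end{theorem}

Cobham's theorem is the special case of a language that consists of a single word. The proof of the transfer theorem also tells us how to recognize the properties that do not depend on the factor.

\begin{theorem}[Decidability of regularity]
\label{th:dec}
It is decidable whether the $\omega$-language defined by a given MSO formula over the UULS with factor $k$ is $\omega$-regular.
\end{theorem}

\begin{proof}
We use the notation of the proof of Theorem~\ref{th:transfer}, with the UULS as $\B$. That proof needed the second timeline only to show that $\Phi_\fin$, some $G_N$, and the resulting languages $W_e$ are regular. If they are, then $L$ is $\omega$-regular. Conversely, if $L$ is $\omega$-regular, then they are, as we see by taking $(\N,<)$ for $\B'$.

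The theory of the UULS is decidable, so we can find the type $e$ and the boundary $h_0$ of Lemma~\ref{lm:sparse} by search. We can then compute the positive colours by (T2). This gives a formula for $\Phi_\fin$, and a formula for $G_N$ in which $N$ is a free variable.

Let $R$ be a $k$-definable set of finitary words. By the proof of Lemma~\ref{lm:finitary}, $R$ is $\omega$-regular if and only if $f(n)-n$ is bounded and the sequence of tables is ultimately periodic. The first condition is a first-order statement about addition and a relation recognizable in base $k$. Such statements are decidable~\cite{BHMV94}. If it holds, we can compute a bound on the number of classes, and the second condition becomes a statement of the same kind. So regularity of $R$ is decidable.

It remains to decide whether \emph{some} $G_N$ is $\omega$-regular. First decide whether there is an $N$ for which the function $f$ of $G_N$ has $f(n)-n$ bounded. If not, no $G_N$ is $\omega$-regular. Otherwise find such an $N$, and a bound $d$ on the number of classes for $G_N$. For $N'\ge N$, the set $G_{N'}$ consists of the words $w\in G_N$ with $\min w\ge N'$, so it has at most $d+1$ classes at each position. Its tables are therefore definable uniformly in $N'$. We can decide whether they are ultimately periodic for some $N'\ge N$, and find one if so. This settles the question, because regularity of a set $G_M$ is preserved when $M$ is increased.

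If $\Phi_\fin$ and some $G_{N'}$ are $\omega$-regular, we find automata for them by enumeration, checking equivalence in the theory of the UULS. From these automata we compute $\mu$ and the words $v_e$. Finally we test each set $W_e\Box^\omega$ for regularity.
\end{proof}

\section{The specification of a supervisor with different clocks}
\label{sec:example}

The case study of~\cite{FM04} is a supervisor that sends commands to the switches of a high voltage station. We consider some requirements for such a supervisor, and ask with which factors they can be written. In the downward examples the unit of time is one second.

\paragraph{A clocked deadline.}
Suppose that every alarm must be acknowledged before two further ticks of a $50$ millisecond clock have occurred. This is a regular property of the interleaving of the events with the multiples of $1/20$. It can be specified over a DULS with any factor, even one for which these instants are not endpoints of cells.

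\paragraph{Representable time stamps.}
Suppose that commands may be issued only at instants with a terminating decimal expansion. This can be specified with factor $10$, and also with the independent factor $20$, since $\Z[1/10]=\Z[1/20]$. By Theorem~\ref{th:down}, it cannot be specified with factor $2$, $3$, or $60$. For those factors there is only one class, and a small shift of a command would not affect membership.

Now require, in addition, that the number of decimal digits be even. The property is still $10$-definable. However, every coset of $q\Z[1/10]$ in $\Z[1/10]$ contains, in every interval, numbers with an even and with an odd number of digits. So the property is not $q$-regular for any $q$, and no factor independent of $10$ can express it.

\paragraph{Inspections with exponential back-off.}
Over discrete time, suppose that all but finitely many of the intervals $[2^i,2^{i+1})$ must contain exactly one inspection. This is definable over the UULS with factor $2$. Changing finitely many letters never affects it. The language is nonempty and contains no ultimately periodic word, so it is not $\omega$-regular. By Theorem~\ref{th:up}, it is $k$-definable if and only if $k$ is a power of~$2$.

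\section{Conclusions and future work}
\label{sec:concl}

We have determined how the expressive power of the monadic theories of time granularity depends on the refinement factor. Dependent factors are interchangeable. Over discrete time, independent factors share only the $\omega$-regular properties. Over dense time, they share the regular properties of a periodic sampling, which includes residue information exactly when the factors have the same prime divisors.

Three questions remain. First, Theorem~\ref{th:down} concerns behaviours with finitely many events in each bounded interval. A DULS can also describe arbitrary closed sets of instants, and our proof does not extend to them, since it moves one event at a time. Second, we have not determined the complexity of the problem in Theorem~\ref{th:dec}. Third, Theorem~\ref{th:transfer} applies to layered structures in which the number of parts varies from point to point, as it does in calendars. For such structures, what is left to do is to identify the sets of instants that two of them have in common. Durand's theorem~\cite{Dur11} is the natural tool when the refinement rules are given by substitutions.

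\end{document}
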